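\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem*{maintheorem}{Theorem \ref{maintheorem}}

\newcommand{\baire}{\omega^\omega}
\newcommand{\Baire}{[\omega]^\omega}
\newcommand{\U}{\mathscr{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cof}[1]{\mathrm{cof}(#1/\U)}
\newcommand{\cin}{\mathrm{cin}(\baire/\U)}
\newcommand{\cone}[1]{\langle #1 \rangle}

\title{Compact sets and selective ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mart\'{\i}nez-Celis proved that a selective ultrafilter is Michael exactly when the cofinality of its ultrapower does not exceed the coinitiality. We give a short and elementary proof of this theorem. The same argument shows that the existence of a selective ultrafilter, with no assumption on cardinal invariants, implies the existence of a Michael space.
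\end{abstract}

\maketitle

The first \emph{Michael space}, that is, a regular Lindel\"of space $X$ such that $X \times \baire$ is not Lindel\"of, was found by E. Michael \cite{Michael} in 1963 with the help of CH. K. Alster \cite{Alster} showed in 1990 that MA suffices, and in 1999 J. Moore \cite{Moore} obtained an example from $\mathfrak{d} = \mathrm{cov}(\mathcal{M})$ by reducing the problem to the construction of certain chains of subsets of $\baire$. In 2023, A. Mart\'{\i}nez-Celis \cite{MC} built such chains out of the order that an ultrafilter induces on $\baire$.

Let $\U$ be a non-principal ultrafilter on $\omega$. We write $f \leq_\U g$ if $f(n) \leq g(n)$ for all $n$ in some member of $\U$. This is a linear preorder on $\baire$, and $<_\U$ is its strict part. A set $C \subseteq K$ is \emph{cofinal} in $K \subseteq \baire$ if every member of $K$ is $\leq_\U$-below a member of $C$, and $\cof{K}$ is the least size of such a set. \emph{Coinitial} sets are defined by reversing the order. Let $\HH$ be the set of non-decreasing finite to one functions in $\baire$. The least size of a coinitial subset of $\HH$ is the \emph{coinitiality of the ultrapower}, $\cin$, a cardinal studied by M. Canjar \cite{Canjar}.

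\begin{definition}[\cite{MC}]
We say that $\U$ is \emph{Michael} if no compact $K \subseteq \baire$ satisfies $\omega < \cof{K} < \cof{\baire}$.
\end{definition}

Recall that $\U$ is a \emph{p-point} if, given $B_0 \supseteq B_1 \supseteq \cdots$ in $\U$, some $B \in \U$ has $B \setminus B_m$ finite for all $m$. It is a \emph{q-point} if, given a partition of $\omega$ into finite intervals, some $A \in \U$ meets each interval at most once. It is \emph{selective} if it has both properties. Our purpose is to give a simpler proof of the main result of \cite{MC}.

\begin{maintheorem}
Let $\U$ be a selective ultrafilter. Then $\U$ is Michael exactly when $\cof{\baire} \leq \cin$.
\end{maintheorem}

The only earlier proof that we know is the original one, which passes through a particular compact set $K_0$, made of the functions that record the gaps of subsets of $\omega$. Two counting arguments give $\cof{K_0} = \cin$ for q-points \cite[Proposition 2.4]{MC}. Other compact sets are then compared with $K_0$ using the characterization of selectivity by $\U$-branching trees \cite[Theorem 2.5 and Proposition 2.6]{MC}. One also needs to know that $\cin$ is uncountable.

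We use none of these steps. A single implication, $(*)$ below, relates an arbitrary compact set of uncountable cofinality directly to $\HH$, and shows that its cofinality is \emph{equal} to $\cin$. It then only remains to see that such a set exists, which is easy for every ultrafilter. We keep two ideas from \cite{MC}: discarding the bounded neighbourhoods of a compact set, and choosing a member of it greedily along a set in $\U$. Everything needed for Theorem \ref{maintheorem} is proved here from the definitions.

It is deduced in \cite{MC} that a Michael space exists if there is a selective ultrafilter and $\max\{\mathfrak{b},\mathfrak{g}\} = \mathfrak{d}$. As a by-product, we will remove the second hypothesis (Theorem \ref{space}).

There are three sections. The first contains two facts about compact sets that hold for all ultrafilters. In the second we turn to selective ultrafilters and prove Theorem \ref{maintheorem}. The third, which is not needed for that proof, constructs the Michael space.

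As for notation, each $n \in \omega$ is identified with $\{0,\dots,n-1\}$, $f|m$ is the restriction of $f$ to $m$, and $\cone{s} = \{f \in \baire : s \subseteq f\}$ for $s \in \omega^{<\omega}$. All ultrafilters are non-principal, and \emph{for almost all $n$} means for all $n$ in some member of $\U$. For the cardinal invariants mentioned above, see \cite{Blass}.

\section{Compact sets and ultrafilters}

We begin with an example, which gives a positive answer to \cite[Question 3]{MC}. The argument is the usual one for showing that a summable ideal is a p-ideal.

\begin{proposition}\label{example}
For every ultrafilter $\U$, the compact set
\[
S = \Big\{ f \in \baire : \sum_{n \in \omega} f(n) 2^{-n} \leq 1 \Big\}
\]
satisfies $\cof{S} > \omega$.
\end{proposition}

\begin{proof}
The set $S$ is closed and its members satisfy $f(n) \leq 2^n$, so it is compact. Given $\{f_k : k \in \omega\} \subseteq S$, choose $n_k \geq k$ with $\sum_{n \geq n_k} (f_k(n)+1)2^{-n} \leq 2^{-k-1}$, and let $g(n)$ be the sum of the numbers $f_k(n)+1$ over the finitely many $k$ with $n_k \leq n$. Then $g \in S$, and $f_k <_\U g$ for every $k$.
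\end{proof}

The next lemma is a Cantor--Bendixson argument, and is essentially \cite[Lemma 1.4]{MC}.

\begin{lemma}\label{kernel}
Let $\U$ be an ultrafilter and let $K \subseteq \baire$ be compact with $\cof{K} > \omega$. There is a non-empty compact $L \subseteq K$ such that every non-empty set of the form $L \cap \cone{s}$ is cofinal in $K$.
\end{lemma}

\begin{proof}
Call a subset of $K$ \emph{small} if it is not cofinal in $K$, that is, if it has a strict upper bound in $K$. Countable sets are small, and therefore so are countable unions of small sets. Obtain $L$ by removing from $K$ all small sets of the form $K \cap \cone{s}$. Then $L$ is compact and $K \setminus L$ is small, so $L \neq \emptyset$. If $\cone{s}$ meets $L$, then $K \cap \cone{s}$ is not small, and hence neither is $L \cap \cone{s}$.
\end{proof}

\section{Selective ultrafilters allow only one uncountable cofinality}

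We will use each half of selectivity once, in the following standard form.

\begin{lemma}\label{selective}
Let $\U$ be a selective ultrafilter.
\begin{enumerate}
\item If $B_0 \supseteq B_1 \supseteq \cdots$ are in $\U$, there is $h \in \HH$ such that $n \in B_{h(n)}$ for almost all $n$.
\item If $h \in \HH$, there is $A \in \U$ such that $A \cap n \subseteq h(n)$ for all $n \in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\U$ is a p-point, there are $B \in \U$ and $k_0 < k_1 < \cdots$ with $B \setminus k_m \subseteq B_m$ for all $m$. Let $h$ be $m$ on $[k_m,k_{m+1})$, and $0$ below $k_0$.

(2) Choose $0 = k_0 < k_1 < \cdots$ with $h(k_{i+1}) \geq k_i$. As $\U$ is a q-point, some $A \in \U$ meets each $[k_i,k_{i+1})$ at most once. We may shrink $A$ so that it meets these intervals only for $i$ of one parity. If $m < n$ are in $A$, then $m < k_i < k_{i+1} \leq n$ for some $i$, so $m < h(k_{i+1}) \leq h(n)$.
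\end{proof}

We now come to the central step.

\begin{proposition}\label{exact}
If $\U$ is selective and $K \subseteq \baire$ is compact with $\cof{K} > \omega$, then $\cof{K} = \cin$.
\end{proposition}

\begin{proof}
Take $L \subseteq K$ as in Lemma \ref{kernel}. Given $f \in K$, let
\[
B^f_m = \{ n \in \omega : \forall x \in L \ \exists y \in L \ ( y|m = x|m \text{ and } y(n) \geq f(n) ) \}.
\]
These sets decrease with $m$. They belong to $\U$, because the compact set $L$ meets $\cone{s}$ for only finitely many $s$ of length $m$, and for each such $s$ there is $y \in L \cap \cone{s}$ with $f \leq_\U y$. By Lemma \ref{selective}(1), we can fix $h_f \in \HH$ such that $n \in B^f_{h_f(n)}$ for almost all $n$.

Given $h \in \HH$, take $A_h = \{a_0 < a_1 < \cdots\} \in \U$ as in Lemma \ref{selective}(2), and choose $g_h \in L$ so that $(g_h(a_0), g_h(a_1), \dots)$ is lexicographically as large as possible. This can be done by compactness: keep the members of $L$ with the largest value at $a_0$, among them those with the largest value at $a_1$, and so on, and intersect. We claim that
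\begin{equation}
h \leq_\U h_f \quad \Longrightarrow \quad f \leq_\U g_h. \tag{$*$}
\end{equation}
Indeed, if $h \leq_\U h_f$, then almost all $n$ satisfy $n \in A_h \cap B^f_{h_f(n)}$ and $h(n) \leq h_f(n)$. For such an $n$, some $y \in L$ agrees with $g_h$ below $h_f(n)$ and has $y(n) \geq f(n)$. Since $A_h \cap n \subseteq h(n) \subseteq h_f(n)$, the functions $y$ and $g_h$ agree on $A_h \cap n$. Thus $g_h(n) \geq y(n) \geq f(n)$ by the maximality of $g_h$.

Both inequalities follow from $(*)$. If $D$ is coinitial in $\HH$, then $\{g_h : h \in D\}$ is cofinal in $K$. Conversely, let $C$ be cofinal in $K$. As $K$ has no largest element, for each $h \in \HH$ there is $f \in C$ with $g_h <_\U f$, and then $h_f <_\U h$ by $(*)$. So $\{h_f : f \in C\}$ is coinitial in $\HH$.
\end{proof}

The reader may recognize in $(*)$ a Galois--Tukey connection (see \cite[Section 4]{Blass}). The characterization is now immediate.

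\begin{theorem}[Mart\'{\i}nez-Celis]\label{maintheorem}
Let $\U$ be a selective ultrafilter. Then $\U$ is Michael exactly when $\cof{\baire} \leq \cin$.
\end{theorem}

\begin{proof}
By Propositions \ref{example} and \ref{exact}, as $K$ ranges over the compact sets, $\cof{K}$ takes exactly one uncountable value, namely $\cin$. Being Michael means that this value is at least $\cof{\baire}$.
\end{proof}

\section{A Michael space from any selective ultrafilter}

In this section we will use the following theorem of Moore \cite{Moore}. As in \cite{MC}, we state it for the complements of his sets.

\begin{theorem}[Moore]\label{moore}
Let $\theta$ be a regular uncountable cardinal, and let $\langle X_\alpha : \alpha \leq \theta \rangle$ be a strictly increasing sequence of subsets of the Baire space such that $X_\theta$ is the whole space. Suppose that, whenever $\alpha \leq \theta$ has uncountable cofinality, each compact subset of $X_\alpha$ is contained in some $X_\gamma$ with $\gamma < \alpha$. Then there is a Michael space.
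\end{theorem}

In \cite[Theorem 1.2]{MC}, such a sequence is obtained by going up along a cofinal subset of $\baire$. We will instead go down along a coinitial subset of $\HH$, so that the length of the sequence is $\cin$ and no comparison with $\cof{\baire}$ is needed.

\begin{theorem}\label{space}
The existence of a selective ultrafilter implies the existence of a Michael space.
\end{theorem}

\begin{proof}
Let $\U$ be selective and let $\theta = \cin$. This cardinal is uncountable by Propositions \ref{example} and \ref{exact}, and it is regular because it is the coinitiality of a linear order. We work in $\Baire$, the space of infinite subsets of $\omega$, which is homeomorphic to $\baire$. For $A = \{a_0 < a_1 < \cdots\}$, define $\nu_A \in \HH$ by $\nu_A(n) = |A \cap n|$.

Given $h \in \HH$, if we choose $A$ so that $h(a_i) > i$ for all $i$, then $\nu_A \leq h$ pointwise. Hence there is a $<_\U$-decreasing sequence $\langle h_\alpha : \alpha < \theta \rangle$ of functions of the form $\nu_A$ that is coinitial in $\HH$. For $\alpha \leq \theta$, let
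\[
X_\alpha = \{ A \in \Baire : \exists \beta < \alpha \ (h_\beta \leq_\U \nu_A) \}.
\]
These sets increase strictly, and $X_\theta = \Baire$. To apply Theorem \ref{moore}, let $\alpha \leq \theta$ have uncountable cofinality and let $C \subseteq X_\alpha$ be compact and non-empty.

Suppose that $\alpha = \theta$. By compactness, there is $B \in \Baire$ whose $i$-th element is, for every $i$, the largest of the $i$-th elements of the members of $C$. Then $\nu_B \leq \nu_A$ for all $A \in C$. Choosing $\beta < \theta$ with $h_\beta \leq_\U \nu_B$, we get $C \subseteq X_{\beta+1}$.

Suppose now that $\alpha < \theta$, and assume that $C$ is not contained in any $X_\gamma$ with $\gamma < \alpha$. Then each member of either of the sets $\{\nu_A : A \in C\}$ and $\{h_\beta : \beta < \alpha\}$ is $\leq_\U$-above a member of the other, so both have coinitiality $\mathrm{cf}(\alpha)$. The set $K = \{\mathrm{id} - \nu_A : A \in C\} \subseteq \baire$ is compact, being a continuous image of $C$, and subtracting from the identity reverses the order. Therefore $\omega < \cof{K} = \mathrm{cf}(\alpha) < \theta$, contradicting Proposition \ref{exact}.
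\end{proof}

Theorem \ref{space} does not say that every selective ultrafilter is Michael, and we leave open whether $\cof{\baire} = \cin$ for all selective $\U$ \cite[Question 4]{MC}. The p-point property entered our arguments only through the choice of $h_f$. In the spirit of \cite[Question 5]{MC}, this suggests the following.

\begin{question}
Does the existence of a q-point imply the existence of a Michael space?
\end{question}

\begin{thebibliography}{Moo99}

\bibitem[Als90]{Alster}
K. Alster, \emph{The product of a Lindel\"of space with the space of irrationals under Martin's axiom}, Proc. Amer. Math. Soc. \textbf{110} (1990), 543--547.

\bibitem[Bla10]{Blass}
A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem[Can88]{Canjar}
M. Canjar, \emph{Countable ultraproducts without CH}, Ann. Pure Appl. Logic \textbf{37} (1988), 1--79.

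\bibitem[Mar23]{MC}
A. Mart\'{\i}nez-Celis, \emph{Michael spaces and ultrafilters}, arXiv:2310.02749 (2023).

\bibitem[Mic63]{Michael}
E. Michael, \emph{The product of a normal space and a metric space need not be normal}, Bull. Amer. Math. Soc. \textbf{69} (1963), 375--376.

\bibitem[Moo99]{Moore}
J. T. Moore, \emph{Some of the combinatorics related to Michael's problem}, Proc. Amer. Math. Soc. \textbf{127} (1999), 2459--2467.

\end{thebibliography}

\end{document}
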